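\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Copt}{C^{\rm opt}}

\title{To Feed or Not to Feed Back over an Arbitrary Finite State Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite state channels (FSCs) whose feedback is sampled by costly actions, a model due to Asnani, Permuter and Weissman. Their capacity formulas assume either that every initial state has positive probability, or that the channel is stationary, indecomposable and free of intersymbol interference (ISI). We remove these assumptions.

When the encoder takes the actions, we prove that for every FSC, initial distribution and cost constraint, the maximal normalized directed information, averaged over its worst $\epsilon$ fraction of outcomes, converges with the block length. The capacity is the limit of these values as $\epsilon\to0$, and it equals the optimistic capacity. The two limits cannot be replaced by one: no computable sequence converges to the capacity for all FSCs. We also prove that the upper bound of Asnani, Permuter and Weissman converges in this setting.

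When the decoder acts as well, the capacity is given by the same expression with a lower limit in the block length. For stationary indecomposable channels, now with ISI allowed, it reduces to a single limit of directed information. Two examples show that the earlier formulas need correction even under their own hypotheses.
\end{abstract}

\section{Introduction}

Coding theorems for FSCs usually rest on an assumption that makes the initial state unimportant. Blackwell, Breiman and Thomasian \cite{BBT} and Gallager \cite{Gallager} assumed indecomposability. For other channels Gallager introduced a lower and an upper capacity, belonging to the worst and the best initial state. The capacity from a given initial state can lie strictly between them.

With feedback, mutual information gives way to Massey's directed information \cite{Massey}. Permuter, Weissman and Goldsmith \cite{PWG} extended Gallager's bounds to feedback that is a fixed function of the output. Dabora and Goldsmith \cite{DG} studied indecomposable channels with ISI and feedback. The recent survey of Tsur \textit{et al} \cite{Survey} states the directed information formula for strongly connected FSCs.

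Asnani, Permuter and Weissman \cite{APW} let the feedback depend on cost constrained actions of the encoder and the decoder. They gave sequences $\underline C_N(\Gamma)$ and $\overline C_N(\Gamma)$ as lower and upper bounds, and stated the capacity in two cases: all initial states have positive probability, or the channel is stationary and indecomposable without ISI. They left open whether $\overline C_N(\Gamma)$ converges, since the cost constraint destroys subadditivity.

For a general FSC with a given initial distribution, one has the information spectrum formulas of Verd\'u and Han \cite{VH} and Tatikonda and Mitter \cite{TM}. These hold for arbitrary channels and involve a lower limit over block lengths. They allow the optimistic capacity \cite{CA}, which is attained along favorable block lengths, to exceed the capacity. On the negative side, Elkouss and P\'erez-Garc\'ia \cite{EPG} used probabilistic automata to show that the capacity cannot be approximated by an algorithm. Related results appear in \cite{BSP}, and with feedback in \cite{GBSP}, \cite{Majumdar}. Uncomputability does not exclude a formula $\lim_N c_N$ with computable terms; the channels of \cite{EPG} have one.

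In this paper we give the capacity in the model of \cite{APW} with no assumption on the channel. The coding theorem adapts the methods of \cite{VH}, \cite{TM}, \cite{CA} to actions and costs. Our main contribution is to prove that, when the encoder takes the actions, the resulting finite block length expressions always converge. To our knowledge this is new even without feedback or costs. We then show that the formula has the least possible number of limits. When the decoder also acts, we prove convergence only under an additional hypothesis, which allows ISI.

The key technique replaces the concatenation of codes. We sample a long transmission at a few random times, and insert at each of them a long, nearly stationary segment. The segments are joined through the encoder's quantized posterior. The use of compactness of posteriors and of stationary limits comes from the theory of partially observed decision processes, developed by Rosenberg, Solan and Vieille \cite{RSV}, Venel and Ziliotto \cite{VZ}, and Chatterjee, Saona and Ziliotto \cite{CSZ}. Those works optimize the expectation of a fixed additive reward. Here the information density depends on the policy as a whole, and we must control its distribution.

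Section \ref{problem} sets up the problem and Section \ref{results} states the results. Sections \ref{ach} and \ref{conv} prove the coding theorem, and Section \ref{limit} proves convergence. Section \ref{isi} treats stationary indecomposable channels with ISI. Section \ref{ex1} contains the counterexamples to the earlier formulas, Section \ref{ex2} shows that two limits are needed, and Section \ref{end} concludes.

\section{Channel Model and Problem Formulation}
\label{problem}

All alphabets are finite and logarithms are to base 2. Two distributions are \emph{within $\delta$} if their total variation distance is at most $\delta$. Properties 1--4 refer to the elementary facts in the Appendix.

An FSC consists of a kernel $W(y,s'|x,s)$ and a distribution $\mu$ of the initial state $S_0$. Given the past and the current input, $(Y_i,S_i)$ has law $W(\cdot,\cdot|X_i,S_{i-1})$. A known initial state corresponds to a point mass $\mu$. Following \cite{APW}, the system has three further components.
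\begin{itemize}
\item \textit{Encoder tree}: maps $z^{i-1}\mapsto(x_i,a_{e,i})$, $1\le i\le N$, giving the input and the encoder action.
\item \textit{Decoder tree}: maps $y^{i-1}\mapsto a_{d,i}$, giving the decoder action.
\item \textit{Feedback sampler}: a function $f$, with $Z_i=f(A_{e,i},A_{d,i},Y_i)$.
\end{itemize}
We say that \emph{only the encoder acts} if the decoder's action alphabet is a singleton. This includes no feedback, full feedback and the setting of \cite{PWG}.

A code consists of an encoder tree for each message, one decoder tree, and a decoding function of $Y^N$. The message is uniform and independent of $S_0$. The cost constraint is
\begin{equation}\label{cost}
\E[\Lambda_N]\le\Gamma,\qquad \Lambda_N=\frac1N\sum_{i=1}^N\Lambda(A_{e,i},A_{d,i}).
\end{equation}
We normalize so that $\min\Lambda=0$ and $\Gamma\ge0$, and write $\Lambda_{\max}=\max\Lambda$. An \emph{idle step} uses a fixed input and a fixed action pair of zero cost. \emph{Padding} means appending idle steps.

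\begin{definition}
The capacity $C(\Gamma)$ is the supremum of the rates $R$ for which there are codes of every length $N$, with at least $2^{NR}$ messages, that satisfy (\ref{cost}) and have vanishing maximal error probability. The optimistic capacity $\Copt(\Gamma)$ requires such codes only along some sequence of lengths tending to infinity.
\end{definition}

A \emph{policy} of length $N$ consists of a random encoder tree $T$, independent of $S_0$, and one \emph{deterministic} decoder tree. Choosing the law of $T$ amounts to choosing the causally conditioned distribution $Q(x^N,a_e^N\parallel z^{N-1})$ of \cite{APW}. The decoder tree was allowed to be random in \cite{APW}; Section \ref{ex1} shows why we fix it. Every code defines a policy. The \emph{run} of a policy consists of $T$ and all the states, inputs, actions and outputs.

Let $W_{xy}$ be the matrix with entries $W_{xy}(s,s')=W(y,s'|x,s)$. For a word $w$ with inputs $x^l$ and outputs $y^l$, put $W_w=W_{x_1y_1}\cdots W_{x_ly_l}$. Then $P(y^l\parallel x^l)=\sum_{s,s'}\mu(s)W_w(s,s')$. The two trees and the outputs determine the inputs, so the information density satisfies
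\begin{equation}\label{density}
\imath_N\triangleq\log\frac{P(Y^N\parallel X^N)}{P(Y^N)}=\log\frac{P(Y^N|T)}{P(Y^N)} .
\end{equation}
Its mean is $I(X^N\to Y^N)=I(T;Y^N)$.

\begin{definition}
For $0<\epsilon\le1$, let
\begin{equation}
I_\epsilon(X^N\to Y^N)\triangleq\min_{E:\ \Pr(E)\ge\epsilon}\E[\imath_N|E],
\end{equation}
where $E$ may also depend on auxiliary randomness.
\end{definition}
Thus $I_\epsilon$ is the mean of the lowest $\epsilon$ fraction of the distribution of $\imath_N$, known elsewhere as its conditional value at risk. It is nondecreasing in $\epsilon$, and $I_1$ is the directed information.

\section{Main Results}
\label{results}

With suprema over the policies of length $N$ that satisfy (\ref{cost}), define
\begin{equation}
C_N(\epsilon,\Gamma)=\frac1N\sup I_\epsilon(X^N\to Y^N),
\end{equation}
\begin{equation}
\underline C_N(\Gamma)=\frac1N\sup\min_{s_0}I(X^N\to Y^N|s_0),\qquad
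\overline C_N(\Gamma)=\frac1N\sup\max_{s_0}I(X^N\to Y^N|s_0).
\end{equation}
When only the encoder acts, the last two are exactly the sequences of \cite{APW}. Let $R_N(e,\Gamma)$ be the largest rate of a code of length $N$ that satisfies (\ref{cost}) and has average error probability at most $e$.

\begin{theorem}[Capacity]\label{tcap}
For every FSC, every sampler and every $\Gamma\ge0$,
\begin{equation}
C(\Gamma)=\lim_{\epsilon\downarrow0}\liminf_{N\to\infty}C_N(\epsilon,\Gamma),\qquad
\Copt(\Gamma)=\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}C_N(\epsilon,\Gamma).
\end{equation}
\end{theorem}

\begin{theorem}[Existence of the limit]\label{tmain}
Suppose only the encoder acts. For every FSC, every sampler, every $\Gamma\ge0$ and every $\epsilon\in(0,1]$, the sequence $C_N(\epsilon,\Gamma)$ converges. Hence
\begin{equation}\label{main}
C(\Gamma)=\Copt(\Gamma)=\lim_{\epsilon\downarrow0}\ \lim_{N\to\infty}\ \frac1N\sup I_\epsilon(X^N\to Y^N).
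\end{equation}
Moreover:
\begin{enumerate}
\item $R_N(e,\Gamma)$ converges for all but countably many $e\in(0,1)$.
\item If $\Gamma>0$, both $\underline C_N(\Gamma)$ and $\overline C_N(\Gamma)$ converge.
\end{enumerate}
\end{theorem}

Recall that a problem is in $\Pi_2^0$ if it can be written as $\forall k\,\exists n$ followed by a decidable condition, and in $\Sigma_2^0$ if its complement can.

\begin{theorem}[Two limits are needed]\label{ttwo}
There are no numbers $c_N(W,\mu)$, computable to any precision from $N$ and rational $(W,\mu)$, such that $\liminf_N c_N(W,\mu)$ is the capacity of every FSC without feedback. For systems with rational data in which only the encoder acts, deciding whether $C(\Gamma)\ge R$ is $\Pi_2^0$-complete.
\end{theorem}

\begin{theorem}[Single limits]\label{tisi}
Let both terminals act.
\begin{enumerate}
\item Suppose that under some i.i.d.\ input the law of $S_k$ tends to $\mu$ from every starting state. Then, for $\Gamma>0$ and every $\epsilon\in(0,1]$,
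\begin{equation}
C(\Gamma)=\lim_{N\to\infty}C_N(\epsilon,\Gamma)=\lim_{N\to\infty}\frac1N\sup I(X^N\to Y^N).
\end{equation}
If there is no ISI, this also holds for $\Gamma=0$.
\item If $\mu$ has full support and $\Gamma\ge\Lambda_{\max}$, then $C(\Gamma)=\lim_N\underline C_N(\Gamma)$.
\end{enumerate}
\end{theorem}

\section{Achievability}
\label{ach}

\subsection{Encoding and Decoding}

\begin{lemma}\label{lach}
Fix $R>\eta>0$ and let $N$ be large. If a policy has $\Pr\{\imath_N\le NR\}\le e$ and cost at most $\gamma$, then there is a code of length $N$ and rate at least $R-\eta$, with average error probability at most $e+\eta$ and cost at most $\gamma+\eta$. If $\gamma=0$, the cost is zero.
\end{lemma}
\begin{IEEEproof}
Draw $M=\lceil2^{N(R-\eta)}\rceil$ independent copies $T_1,\dots,T_M$ of $T$, and use the decoder tree of the policy. Decode to $m$ if it is the only message with $P(y^N|T_m)>2^{NR}P(y^N)$. The average error probability is at most
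\[
\frac1M\sum_m\Pr\{\imath_N\le NR\,|\,T=T_m\}+F,
\]
where $F$ is the probability that a wrong tree passes the test. Since $\E[P(y^N|T_m)]=P(y^N)$, Markov's inequality gives $\E[F]\le M2^{-NR}\to0$. The first term and the cost of the code are averages of $M$ bounded i.i.d.\ variables, with means at most $e$ and $\gamma$. By the inequalities of Chebyshev and Markov, the random code has the required properties with probability tending to one. If $\gamma=0$, every tree drawn has zero cost.
\end{IEEEproof}

\subsection{Maximal Error Probability and the Cost Constraint}

Let $0<R<\lim_\epsilon\liminf_NC_N(\epsilon,\Gamma)$ and $0<\eta<R/2$. Put $\alpha=\eta/(\Gamma+2\eta)$, and take $\epsilon\le\eta$ with $\sqrt{2\epsilon}\le\alpha/2$. For all large $n$, some policy satisfying (\ref{cost}) has $I_\epsilon>nR$, and therefore $\Pr\{\imath_n\le nR\}<\epsilon$. Lemma \ref{lach}, with slack $\epsilon$, gives a code of rate at least $R-\eta$, average error probability at most $2\epsilon$ and cost at most $\Gamma+\eta$.

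By Markov's inequality, at least a fraction $\alpha$ of its messages have cost at most $\Gamma+2\eta$, and at most a fraction $\alpha/2$ have error probability above $\sqrt{2\epsilon}$. Keep the messages that meet both bounds. For large $n$ the rate is still at least $R-2\eta$.

If $\Gamma=0$, this code satisfies (\ref{cost}). Otherwise, given $N$, take $n=\lfloor N\Gamma/(\Gamma+2\eta)\rfloor$ and pad to length $N$. Letting $\epsilon\to0$ slowly with $N$, and then $\eta\to0$, we obtain $C(\Gamma)\ge R$. The same argument along subsequences gives the lower bound on $\Copt(\Gamma)$.

\section{Converse}
\label{conv}

The following is the bound of \cite{VH}, applied to trees.

\begin{lemma}\label{lconv}
The policy of a code with $M$ messages and average error probability $P_e$ satisfies $\Pr\{\imath_N\le\log M-a\}\le P_e+2^{-a}$ for all $a>0$.
\end{lemma}
\begin{IEEEproof}
Let $D_m$ be the decoding set of message $m$. On the event in question, $P(y^N|m)\le M2^{-a}P(y^N)$. So the probability that it occurs together with correct decoding is at most $\sum_m\sum_{y^N\in D_m}2^{-a}P(y^N)\le2^{-a}$.
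\end{IEEEproof}

Consider codes of rate at least $R$ that satisfy (\ref{cost}) and have vanishing error probability along some sequence of lengths. Lemma \ref{lconv} with $a=\sqrt N$ and Property 2 give $\E(R-\imath_N/N)^+\to0$. By Property 3, $C_N(\epsilon,\Gamma)\ge R-o(1)$ along that sequence, for every $\epsilon$. This completes the proof of Theorem \ref{tcap}.

\section{Existence of the Limit with Feedback Logic at the Encoder}
\label{limit}

In this section only the encoder acts. A policy $\pi$ of length $N$ \emph{$\eta$-dominates} a policy $\pi'$ of length $N'$ if their runs can be coupled so that, with probability at least $1-\eta$,
\begin{equation}
S_0=S_0',\qquad \frac{\imath_N}N\ge\frac{\imath'_{N'}}{N'}-\eta,\qquad\Lambda_N\le\Lambda'_{N'}+\eta .
\end{equation}
Theorem \ref{tmain} will follow from the fact that all long block lengths are equally good.

\begin{theorem}[Change of block length]\label{tstretch}
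For every $\eta\in(0,1)$ there is an $N_0$ such that, for all $N,N'\ge N_0$, every policy of length $N'$ is $\eta$-dominated by a policy of length $N$.
\end{theorem}

If this failed, there would be policies $\pi_j$ of lengths $N_j\to\infty$, and lengths $\tilde N_j\to\infty$, such that no policy of length $\tilde N_j$ $\eta$-dominates $\pi_j$. We will pass to a subsequence and construct, for every large $N$, a policy of length $N$ that $\eta$-dominates all $\pi_j$ with $j\ge j_0$, where $j_0$ does not depend on $N$. This is a contradiction.

Write $\omega_i=(X_i,A_{e,i},Y_i)$ and $\xi=\eta^2/100$. Extend each $\pi_j$ indefinitely by idle steps, and let $P_j$ be the law of its run.

\subsection{Local Rates}

By a diagonal argument, pass to a subsequence along which
\begin{equation}\label{nu}
\nu(w)=\lim_{j\to\infty}\frac1{N_j}\sum_{u=0}^{N_j-1}P_j\{\omega_{u+1}^{u+l}=w\}
\end{equation}
exists for every $l$ and every word $w$ of length $l$. These limits define a stationary process $\nu$, which need not be ergodic.

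Let $\|\cdot\|$ denote the largest row sum of a nonnegative matrix. It is submultiplicative. Let $W_{\min}$ be the least positive value of $W$. A word of length $l$ that has positive probability in some run, or under $\nu$, satisfies $W_{\min}^l\le\|W_w\|\le1$. For such a word, with outputs $y^l$, define
\begin{equation}
q_l(y^l)=\tfrac12\nu\{Y^l=y^l\}+\tfrac12|\cY|^{-l},\qquad
\rho_l(w)=\frac1l\log\frac{\|W_w\|}{q_l(y^l)} .
\end{equation}
Let $\lambda_l(w)$ be the average cost of its actions, and put $r_l=(\rho_l,\lambda_l)$. In the $\ell_1$ norm,
\[
|r_l|\le\kappa\triangleq1+\log|\cY|+\log(1/W_{\min})+\Lambda_{\max}.
\]

\begin{lemma}\label{lerg}
There is an $L$ such that $\E_\nu|r_n(\omega_1^n)-r_L(\omega_{n-L+1}^n)|\le\xi$ for all $n\ge L$.
\end{lemma}
\begin{IEEEproof}
Under the stationary law $\nu$, each of
\[
-\frac1l\log\nu(Y^l),\qquad\frac1l\log\|W_{\omega_1^l}\|,\qquad\lambda_l(\omega_1^l)
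\]
converges almost surely to a shift invariant function. These are, respectively, the Shannon--McMillan--Breiman theorem for stationary finite alphabet sources \cite{Gray}, Kingman's subadditive ergodic theorem \cite{Kingman}, and Birkhoff's theorem. None requires ergodicity. If $h$ is the first limit, then $-\frac1l\log q_l(Y^l)\to\min(h,\log|\cY|)$.

So $r_l(\omega_1^l)$ converges almost surely to an invariant function $r$, and in $L^1$ because it is bounded. By stationarity and the invariance of $r$, the expectation in the lemma is at most $\E_\nu|r_n(\omega_1^n)-r|+\E_\nu|r_L(\omega_1^L)-r|$.
\end{IEEEproof}

\subsection{Sampling the Run}

Fix this $L$ and an integer $K\ge(2\kappa/\xi)^2$. Let $m_j=\lfloor N_j/K\rfloor$ and $\tau_0=0$. Let $\tau_1,\dots,\tau_K$ be independent of each other and of the run, with $\tau_k$ uniform on $\{(k-1)m_j+L,\dots,km_j\}$. Note that $\tau_k-\tau_{k-1}\ge L$. Define
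\begin{equation}\label{samples}
B_k=\omega_{\tau_k-L+1}^{\tau_k},\qquad(\bar\rho,\bar\lambda)=\frac1K\sum_{k=1}^Kr_L(B_k).
\end{equation}

\begin{lemma}\label{lsample}
For all large $j$, with $P_j$-probability at least $1-\eta/4$,
\[
\imath_{N_j}/N_j\le\bar\rho+\eta/2,\qquad\Lambda_{N_j}\ge\bar\lambda-\eta/2 .
\]
\end{lemma}
\begin{IEEEproof}
Let $(\rho^*,\lambda^*)=N_j^{-1}\sum_{u=L}^{N_j}r_L(\omega_{u-L+1}^u)$. Given the run, the $K$ terms in (\ref{samples}) are independent, and their average has mean $(\rho^*,\lambda^*)+o(1)$, uniformly in the run. Each coordinate of the average has conditional standard deviation at most $\kappa/\sqrt K$. Hence $(\bar\rho,\bar\lambda)$ and $(\rho^*,\lambda^*)$ differ by more than $\eta/4$ with probability at most $4\xi/\eta+o(1)=\eta/25+o(1)$. Also $\lambda^*=\Lambda_{N_j}+o(1)$.

It remains to compare $\imath_{N_j}$ with $\rho^*$. For each residue $a$ modulo $L$, the windows of length $L$ ending at the times $u\equiv a$, $L\le u\le N_j$, are disjoint and miss fewer than $2L$ positions. Let $q^{(a)}$ be the distribution on $\cY^{N_j}$ that is the product of $q_L$ on these windows and the uniform law on the other positions. By Property 1, with probability at least $1-L/N_j$ we have $P_j(Y^{N_j})\ge q^{(a)}(Y^{N_j})/N_j$ for every $a$. By submultiplicativity, $P(Y^{N_j}\parallel X^{N_j})$ is at most the product of $\|W_w\|$ over the same windows. Thus, for every $a$,
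\[
\imath_{N_j}\le L\sum_{u\equiv a}\rho_L(\omega_{u-L+1}^u)+2L\log|\cY|+\log N_j .
\]
Averaging over $a$ gives $\imath_{N_j}/N_j\le\rho^*+o(1)$.
\end{IEEEproof}

\subsection{Finite Summaries of the Past}

Choose $\delta>0$ so small that $\delta'=6K\delta$ satisfies
\begin{equation}\label{delta}
4\kappa\delta'\le\xi,\qquad2K\delta'\le\eta/8 .
\end{equation}
For $1\le k\le K$ and $i\ge0$, define the \emph{record} and the \emph{view} at time $u=\tau_k+i$ by
\begin{equation}
\Theta_{k,i}=(S_0,B_1,\dots,B_{k-1},\omega_{u-L+1}^u,S_u),\qquad G_{k,i}=(T,\tau_1,\dots,\tau_K,Z^u).
\end{equation}
Also put $\Theta_{0,0}=S_0$ and $G_{0,0}=(T,\tau_1,\dots,\tau_K)$. An encoder that draws the sample times itself knows the view, but in general not the record.

The record takes values in a finite set that depends on $k$, but not on $i$ or $j$. For each $k$, fix a finite partition of the distributions on this set into cells of diameter at most $\delta$. The \emph{label} $J_{k,i}$ is the cell containing the posterior $P_j(\Theta_{k,i}\in\cdot\,|G_{k,i})$. It is a function of the view. The \emph{summary} is $V_{k,i}=(\Theta_{k,i},J_{k,i})$.

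\begin{lemma}\label{lsummary}
Under $P_j$ the following hold.
\begin{enumerate}
\item For $k\ge1$, the laws of $V_{k,i}$ and $V_{k,0}$ are within $i/(m_j-L+1)$.
\item If the view is redrawn from its conditional law given the label alone, the joint law of record and view changes by at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The sample times are independent of the run. So the posterior depends only on $T$, $\tau_1,\dots,\tau_{k-1}$, $u$ and $Z^u$. Hence $V_{k,i}$ is a function of the run and $(\tau_1,\dots,\tau_{k-1},\tau_k+i)$, and this function does not depend on $i$. Shifting the uniform variable $\tau_k$ by $i$ changes its law by at most $i/(m_j-L+1)$. This proves 1).

Redrawing replaces $P_j(g)P_j(\theta|g)$ by $P_j(g)P_j(\theta|J(g))$. The posterior given a label is an average of points of that cell, so it is within $\delta$ of each of them. This proves 2).
\end{IEEEproof}

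Pass to a further subsequence so that, for each $k$, the law of $V_{k,0}$ converges to a limit $v_k$. Fix $j_0$ such that, for all $j\ge j_0$, these laws are within $\delta$ of their limits and Lemma \ref{lsample} applies.

Now let $N$ be so large that $n=\lfloor N/K\rfloor-N_{j_0}\ge L$. Let $\beta_k$ be the law of $\omega_{\tau_k+1}^{\tau_k+n}$ under $P_j$. By (\ref{nu}), $\frac1K\sum_k\beta_k$ tends to the $n$-letter marginal of $\nu$ as $j\to\infty$. Also $\nu\{Y^n=y^n\}<2q_n(y^n)$ for every $y^n$. Together with Lemma \ref{lsummary}, this lets us choose $j_1=j_1(N)\ge j_0$ such that, under $P_{j_1}$:
\begin{itemize}
\item[(a)] the law of $V_{k,n}$ is within $\delta$ of $v_k$, for $1\le k\le K$;
\item[(b)] $\frac1K\sum_k\beta_k$ is within $\delta$ of the $n$-letter marginal of $\nu$;
\item[(c)] $\beta_k\{Y^n=y^n\}\le2Kq_n(y^n)$ for all $k$ and $y^n$.
\end{itemize}

\subsection{Encoding Scheme}

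The new policy consists of $2K$ pieces, in the order link 1, loop 1, \dots, link $K$, loop $K$. Each imitates part of the run of a \emph{donor} policy.
\begin{itemize}
\item \textit{Link $k$} imitates $\pi_{j_0}$ from time $\tau_{k-1}$ to time $\tau_k$. Its entry and exit variables are those indexed by $(k-1,0)$ and $(k,0)$.
\item \textit{Loop $k$} imitates $\pi_{j_1}$ from time $\tau_k$ to time $\tau_k+n$. Its entry and exit variables are those indexed by $(k,0)$ and $(k,n)$.
\end{itemize}
The links move the channel from one stage to the next in a time that does not grow with $N$. The loops take up almost all the time, but hardly change the law of the summary.

Between pieces the encoder remembers only a label, starting with the constant $J_{0,0}$. It executes a piece as follows.
\begin{enumerate}
\item It privately draws a view from the donor's law of the entry view, conditioned on the entry label being the label it holds.
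\item The view specifies a tree, a node of that tree and the length of the piece. The encoder follows the tree from that node for that many steps, using the actual feedback.
\item It appends this feedback to the view, and keeps the donor's exit label for the resulting view.
\end{enumerate}
If a label or view has probability zero under the donor, a fixed default is used. The pieces have total length at most $K(N_{j_0}+n)\le N$, and we pad to length $N$. The encoder uses only private randomness and its feedback, so this is a policy. At most $K(N_{j_0}+1)$ of its steps lie outside the loops.

In the new run, the record at the end of link $k$ or loop $k$ is defined to consist of $S_0$, the last $L$ letters of each of the loops $1,\dots,k-1$, the most recent $L$ letters, and the current state. The summary consists of this record and the label held. Given its entry summary, the word and exit summary of a piece are independent of everything earlier. Indeed, the view is drawn using only the label, and the record contains the channel state.

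\begin{lemma}\label{lglue}
For every piece, the joint law of its word and its exit summary in the new run is within $\delta'$ of the corresponding law under its donor.
\end{lemma}
\begin{IEEEproof}
Every piece has length at least $L$, so its exit record is determined by its entry record, its word and its final state. Given the entry record and view, the word and exit summary therefore have the same conditional law in the new run as under the donor. If the entry summary had exactly the donor's law, part 2) of Lemma \ref{lsummary} would bound the error by $\delta$. An error in the law of the entry summary adds at most its own size.

At each junction, the donor's exit law for one piece and the donor's entry law for the next are both within $\delta$ of the same $v_k$. The first entry law is exact. So the error grows by at most $3\delta$ per piece, and there are $2K$ pieces.
\end{IEEEproof}

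\subsection{Calculation of the Information Density}

In the new run, let $w_k$ be the word of loop $k$, let $Y^{(k)}$ be its outputs, and let $\tilde B_k$ be its last $L$ letters. Put $(\tilde\rho,\tilde\lambda)=\frac1K\sum_kr_L(\tilde B_k)$. Constants in $O(\cdot)$ may depend on $K$, $L$, $\delta$ and $j_0$, but not on $N$ or $j_1$.

\begin{lemma}\label{lnew}
For all large $N$, with probability at least $1-\eta/4$,
\[
\imath_N/N\ge\tilde\rho-\eta/2,\qquad\Lambda_N\le\tilde\lambda+\eta/2 .
\]
\end{lemma}
\begin{IEEEproof}
We first bound the numerator in (\ref{density}). Let $S_k^-$ and $S_k^+$ be the states before and after loop $k$. Given $S_k^-$ and the view drawn, the word of the loop is a function $w(y^n)$ of its outputs, and the pair $(y^n,s')$ has probability $W_{w(y^n)}(S_k^-,s')$. These probabilities sum to one for each starting state, so $\sum_{y^n}\|W_{w(y^n)}\|\le|\cS|$. Hence $W_{w_k}(S_k^-,S_k^+)\ge\|W_{w_k}\|/N$, except with probability at most $|\cS|^2/N$. Keep only the state paths that agree with the true one outside the interiors of the loops. With probability $1-O(1/N)$, this gives
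\begin{equation}\label{num}
P(Y^N\parallel X^N)\ge\mu(S_0)\,W_{\min}^{N-Kn}\,N^{-K}\prod_k\|W_{w_k}\| .
\end{equation}

We turn to the denominator. Let $U_k$ be the entry summary of loop $k$, and let $p_k$ be the law of $Y^{(k)}$. Let $\Xi$ consist of $U_1,\dots,U_K$ and the lengths of the links. It takes $O(1)$ values and locates the loops within $Y^N$. By Property 1, Lemma \ref{lglue} and (c), except with probability $2K\delta'+O(1/N)$ we have, for all $k$,
\[
P(\Xi|Y^N)\ge\frac1N,\qquad P(U_k)\ge\frac1N,\qquad p_k(Y^{(k)})\le4Kq_n(Y^{(k)}).
\]
On this event,
\begin{equation}\label{den}
P(Y^N)\le N\,P(\Xi,Y^N)\le N\prod_kP(Y^{(k)}|U_k)\le N^{K+1}(4K)^K\prod_kq_n(Y^{(k)}).
\end{equation}
The middle inequality follows from the chain rule, because $Y^{(k)}$ is independent of the past given $U_k$, and the omitted factors are at most one.

Combining (\ref{num}) and (\ref{den}) gives $\imath_N\ge n\sum_k\rho_n(w_k)-O(\log N)$. Also $N\Lambda_N\le n\sum_k\lambda_n(w_k)+O(1)$, and $n/N\to1/K$. By Lemma \ref{lglue}, (b), Lemma \ref{lerg} and (\ref{delta}),
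\[
\E\Big[\frac1K\sum_k|r_n(w_k)-r_L(\tilde B_k)|\Big]\le\xi+2\kappa(\delta'+\delta)\le2\xi .
\]
So the average inside exceeds $\eta/4$ with probability at most $8\xi/\eta=0.08\eta$. The total exceptional probability is at most $\eta/8+0.08\eta+O(1/N)$, which is below $\eta/4$ for large $N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{tstretch}]
Let $j\ge j_0$. By Lemma \ref{lglue} for the last loop, (a), and the choice of $j_0$, the law of $(S_0,\tilde B_1,\dots,\tilde B_K)$ in the new run is within $\delta'+2\delta\le\eta/2$ of the law of $(S_0,B_1,\dots,B_K)$ under $P_j$. Couple the runs so that these vectors agree with probability at least $1-\eta/2$. When they agree, $(\tilde\rho,\tilde\lambda)=(\bar\rho,\bar\lambda)$. By Lemmas \ref{lsample} and \ref{lnew}, the new policy $\eta$-dominates $\pi_j$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{tmain}}

If $\Gamma=0$, delete the actions of positive cost, which makes the constraint vacuous. So we may assume $\Gamma>0$.

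Fix $\eta$, and put $\gamma=\eta(1+\Lambda_{\max})$ and $n=\lfloor N\Gamma/(\Gamma+\gamma)\rfloor$. For $n,N'\ge N_0$, a policy of length $N'$ satisfying (\ref{cost}) is $\eta$-dominated by a policy of length $n$. The latter has cost at most $\Gamma+\gamma$, so it satisfies (\ref{cost}) after padding to length $N$. Properties 2--4 give
\[
\liminf_NC_N(\epsilon,\Gamma)\ge\frac{\Gamma}{\Gamma+\gamma}\Big[\limsup_{N'}C_{N'}(\epsilon,\Gamma)-\frac{\eta(1+\log|\cY|)}{\epsilon}\Big].
\]
Letting $\eta\to0$ proves convergence, and (\ref{main}) follows from Theorem \ref{tcap}.

For 1), let $R=\limsup_NR_N(e,\Gamma)$, which is finite by Lemma \ref{lconv} and Property 2. Suppose $R>0$ and let $\eta$ be small. By Lemma \ref{lconv}, there are arbitrarily long policies satisfying (\ref{cost}) with $\Pr\{\imath_{N'}\le N'(R-2\eta)\}\le e+\eta$. Theorem \ref{tstretch} and Lemma \ref{lach} give codes of every large length with rate at least $R-4\eta$, average error probability at most $e+3\eta$ and cost at most $\Gamma+\gamma+\eta$. Pad and let $\eta\to0$. We obtain
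\[
\limsup_NR_N(e,\Gamma)\le\liminf_NR_N(e',\Gamma)\qquad\text{for all }e'>e,
\]
which is trivial if $R=0$. So the limit exists at every continuity point of the monotone function $e\mapsto\liminf_NR_N(e,\Gamma)$.

For 2), apply Theorem \ref{tstretch} with the uniform initial distribution in place of $\mu$. Under that distribution,
\[
\log\frac{P(Y^N|T,S_0)}{P(Y^N|S_0)}-\imath_N=\log P(S_0|T,Y^N)-\log P(S_0|Y^N),
\]
and the right side has mean absolute value at most $2\log|\cS|$. Thus $I(X^N\to Y^N|s_0)=\E[\imath_N|S_0=s_0]+O(1)$. By Property 2, passing to an $\eta$-dominating policy lowers each $\frac1NI(X^N\to Y^N|s_0)$ by at most $O(\eta)+o(1)$. It raises each $\E[\Lambda_N|s_0]$, and hence the cost under $\mu$, by at most $O(\eta)$. Padding restores (\ref{cost}) at a further loss of $O(\eta)$ in rate. Letting $\eta\to0$ shows that the lower and upper limits agree, both for $\underline C_N(\Gamma)$ and for $\overline C_N(\Gamma)$. \hfill$\blacksquare$

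\section{Capacity for Stationary Indecomposable FSC with ISI}
\label{isi}

An FSC is indecomposable \cite{Gallager} if the dependence of $P(s_k|x^k,s_0)$ on $s_0$ vanishes as $k\to\infty$, uniformly in $x^k$. Call it stationary if $\mu$ is invariant under some i.i.d.\ input. Without ISI, this is the notion used in \cite{APW}. Averaging over $x^k$ shows that every stationary indecomposable FSC satisfies the hypothesis of part 1) of Theorem \ref{tisi}. The proof repeats a policy, as in \cite{Gallager} and \cite{PWG}, and restores the initial distribution between repetitions.

\begin{IEEEproof}[Proof of Theorem \ref{tisi}]
Consider 1) with $\Gamma>0$. Fix $\eta>0$ and put $k=\lceil\eta n(1+\Lambda_{\max}/\Gamma)\rceil$. For large $n$, applying $k$ steps of the i.i.d.\ input brings the state law within $\eta$ of $\mu$ from any state. Take a policy of length $n$ satisfying (\ref{cost}), with directed information $I$. Let $I(s)$ be its directed information when started from $s$. Since $T$ and $S_0$ are independent, $\sum_s\mu(s)I(s)\ge I$.

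A \emph{frame} is an independent copy of this policy followed by $k$ i.i.d.\ inputs with actions of zero cost. Concatenate $m$ frames, and let $N=m(n+k)$. Each frame has expected total cost at most $n(\Gamma+\eta\Lambda_{\max})\le(n+k)\Gamma$. Let $T_l$ and $Y^{(l)}$ be the tree and outputs of frame $l$, and let $\Sigma=(\Sigma_0,\dots,\Sigma_m)$ be the states at the frame boundaries. Since $P(Y^N|T)\ge P(Y^N,\Sigma|T)$,
\begin{equation}\label{frames}
\imath_N\ge\sum_{l=1}^m\log\frac{P(Y^{(l)},\Sigma_l|T_l,\Sigma_{l-1})}{P(Y^{(l)},\Sigma_l|\Sigma_{l-1})}+\log P(\Sigma|Y^N).
\end{equation}
By Property 1, the last term is at least $-(m+1)\log|\cS|-\log N$ with probability at least $1-1/N$. For fixed $n$ the summands are bounded, and summand $l$ has conditional mean at least $I(\Sigma_{l-1})$ given the earlier frames. Further, $\E[I(\Sigma_l)|\Sigma_{l-1}]\ge I-\eta n\log|\cY|$.

Apply the law of large numbers for bounded martingale differences, first to the summands and then to the variables $I(\Sigma_l)$. Using Properties 2--4, and padding when $n+k$ does not divide $N$, we get
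\[
\liminf_NC_N(\epsilon,\Gamma)\ge\frac{I-\eta n\log|\cY|-\log|\cS|}{n+k}.
\]
Take the supremum over the policy, the upper limit in $n$, and then $\eta\to0$. The right side becomes $\limsup_nC_n(1,\Gamma)$. Since $C_N(\epsilon,\Gamma)\le C_N(1,\Gamma)$, part 1) follows from Theorem \ref{tcap}. Without ISI every frame starts with law exactly $\mu$, so the argument covers $\Gamma=0$ with $k=\lceil\eta n\rceil$.

For 2), use (\ref{frames}) with $k=0$ and $I(\Sigma_{l-1})\ge\min_sI(s)$. This gives $C(\Gamma)\ge\underline C_n(\Gamma)-\frac1n\log|\cS|$ for every $n$. A reliable sequence of codes is reliable from each initial state, so Fano's inequality gives $C(\Gamma)\le\liminf_n\underline C_n(\Gamma)$.
\end{IEEEproof}

\section{Example 1: A Permutation Channel}
\label{ex1}

Let $\sigma_0,\sigma_1,\dots$ be independent uniform permutations of $\{0,1,2\}$, and let $X_i\in\{0,1,2\}$. The channel produces a bit $D_i$. It equals $b$ if $X_i=\sigma_{i-1}(b)$ with $b\in\{0,1\}$, and it is a fair coin flip if $X_i=\sigma_{i-1}(2)$. The state is $\sigma_i$ and the output is $Y_i=(D_i,\sigma_i)$. Theorem numbers below refer to the arXiv text of \cite{APW}.

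\subsection{Decoder Actions}

Let $A_{d,i}\in\{0,1\}$ and $Z_i=\sigma_i(A_{d,i})$, with no encoder actions and no cost. The hypotheses of both Theorem 7 and Theorem 8 of \cite{APW} hold. The maximizations there allow the $A_{d,i}$ to be i.i.d.\ uniform, with $X_i=Z_{i-1}$. Then $D_i=A_{d,i-1}$, and the directed information is at least $N-1$ from every initial state. Both formulas therefore give one bit per use.

Now fix a decoder tree and let $i\ge2$. The action $a=A_{d,i-1}$ is a function of $Y^{i-2}$. When choosing $X_i$, the encoder knows $\sigma_{i-1}(a)$ but not the order of the other two values. So the events $X_i=\sigma_{i-1}(2)$ and $X_i=\sigma_{i-1}(1-a)$ have the same probability $u$, and $\Pr\{D_i\ne a\}=3u/2$. With $h_2$ the binary entropy,
\[
I(X^i;Y_i|Y^{i-1})\le h_2(3u/2)-u\le\log(1+2^{-2/3})<0.71 .
\]
By Theorem \ref{tcap}, the capacity is below $0.71$.

The excess arises because the decoder's own randomness returns to it through the channel and is counted as information. In Appendix B of \cite{APW}, a competing codeword is given independent decoder actions, whereas all messages share one decoder tree. Fixing that tree removes the excess. Kramer's cut-set bound \cite{Kramer} similarly conditions on the receiver's code functions.

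\subsection{Encoder Actions}

Add to the state a mode, which is \emph{start}, \emph{good} or \emph{bad}, with initial probabilities $0.8$, $0.1$ and $0.1$. At the first step, start changes to good or bad with equal probabilities. The other two modes are absorbing. In the bad mode $D_i$ is generated as above, and otherwise $D_i=X_i$. The output $Y_i$ also reports the mode of $S_{i-1}$. Only the encoder acts: it pays 1 to observe $Y_i$, or 0 to observe nothing. Let $\Gamma=1/8$. Every initial state has positive probability.

Consider the following policy. The encoder observes $Y_1$. If the initial mode is bad, it observes all outputs and chooses $X_i$ uniformly from $\{\sigma_{i-1}(0),\sigma_{i-1}(1)\}$. Otherwise it sends i.i.d.\ uniform inputs and observes nothing more. The cost is at most $0.1+1/N$. From the bad, good and start modes, the normalized directed information tends to $1$, $\log3$ and $\frac12(\log3+\frac23)>1$. Hence $\lim_N\underline C_N(1/8)\ge1$.

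On the other hand, let $E$ be the event that $S_1$ is in the bad mode. It has probability $1/2$ and is independent of the message. Given $E$, a reliable sequence of codes remains reliable and has cost at most $1/4$. If $Y_{i-1}$ is not observed, then $X_i=\sigma_{i-1}(2)$ with probability $1/3$. Fano's inequality, conditioned on $E$, gives
\[
R\le\frac1N\sum_{i=2}^N\Big(1-\frac13\Pr\{A_{e,i-1}=0|E\}\Big)+o(1)\le\frac34+o(1).
\]
So $C(1/8)\le3/4$. Thus Theorem 7 of \cite{APW} can fail under an active cost constraint even when only the encoder acts. The unfavorable event $E$ is not determined by $S_0$, which is why $I_\epsilon$ minimizes over all events.

\section{Example 2: A Channel Controlled by a Probabilistic Automaton}
\label{ex2}

A probabilistic automaton has finitely many states, an initial distribution, a stochastic matrix for each letter, and a set of accepting states. Its \emph{value} is the supremum, over finite words, of the probability of ending in an accepting state. We use the theorem of Chadha, Sistla and Viswanathan \cite{CSV} (see also \cite{Fijalkow}) that, for rational automata, deciding whether the value is less than 1 is $\Sigma_2^0$-complete. Equivalently, having value 1 is $\Pi_2^0$-complete, and so it is not in $\Sigma_2^0$. The idea of letting an automaton control a channel is from \cite{EPG}. There the automaton can be reset, while here it can be tried only once.

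\begin{IEEEproof}[Proof of Theorem \ref{ttwo}]
Given an automaton, add an input letter $\#$ and two absorbing states, \emph{on} and \emph{off}. The old letters act as before. The letter $\#$ moves accepting states to on and the other states of the automaton to off. The output is 1 if the current state is on and the input is $\#$, and it is 0 otherwise. There is no feedback and no cost.

If the value is 1, send a word that is accepted with probability close to 1, then $\#$, then uncoded bits. Thus $C=1$. If the value is $v<1$, every codeword produces the all-zero output with probability at least $1-v$. Any code with two or more messages then has maximal error probability at least $1-v$, and $C=0$. This proves $\Pi_2^0$-hardness.

Suppose numbers $c_N$ as in the theorem existed, and let $\tilde c_N$ be computed rational approximations with error below $1/4$. The value would be 1 exactly when $\tilde c_N>1/2$ for all sufficiently large $N$. This is a $\Sigma_2^0$ condition, a contradiction.

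Finally, by Theorem \ref{tmain} and monotonicity in $\epsilon$, we have $C(\Gamma)\ge R$ if and only if for every $k$ there is an $N\ge k$ with $C_N(1/k,\Gamma)>R-1/k$. The laws of $T$ that satisfy (\ref{cost}) form a rational polytope. On it $I_{1/k}$ is continuous, and it is computable at rational points. So the last inequality, when true, is verified by a finite search. The problem is therefore in $\Pi_2^0$.
\end{IEEEproof}

\section{Conclusion}
\label{end}

We characterized the capacity of an arbitrary FSC with cost constrained feedback sampling. When the encoder takes the actions, the finite block length expressions always converge, the optimistic capacity equals the capacity, and no formula with a single limit of computable terms exists. When both terminals act, the directed information formula holds for stationary indecomposable channels with ISI, provided the decoder tree is deterministic.

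We have not determined whether the lower limit in Theorem \ref{tcap} is always a limit when the decoder acts. The proof of Theorem \ref{tstretch} uses the fact that the encoder can redraw its past privately. A decoder that acts would have to redraw a past correlated with that of the encoder.

\appendices
\section{Some Properties of the Information Density}

\begin{itemize}
\item \textit{Property 1:} Let $p$ and $q$ be distributions on a finite set, and let $U\sim p$. Then $\Pr\{p(U)<c\,q(U)\}\le c$. In particular, if $U$ takes at most $D$ values, then $\Pr\{P(U|V)<c\}\le cD$ for any $V$. If $p$ and $q$ are within $\delta$, then $\Pr\{p(U)>2q(U)\}\le2\delta$.

The first bound follows by summing $p$ over the event. For the last, the set $A=\{p>2q\}$ satisfies $p(A)\le2(p(A)-q(A))$.

\item \textit{Property 2:} Clipping $\imath_N/N$ to $[0,\log|\cY|]$ changes it by at most $3/N$ in mean absolute value.

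Indeed, Property 1 gives $\Pr\{\imath_N<-a\}\le2^{-a}$. Since $\imath_N\le-\log P(Y^N)$, it also gives $\Pr\{\imath_N>N\log|\cY|+a\}\le2^{-a}$. Now integrate over $a\ge0$.

\item \textit{Property 3:} The functional $m_\epsilon(U)=\min_{\Pr(E)\ge\epsilon}\E[U|E]$ depends only on the law of $U$. Under any coupling,
\[
m_\epsilon(U')\ge m_\epsilon(U)-\epsilon^{-1}\E(U-U')^+ .
\]
To see this, evaluate both conditional means on an event that is optimal for $U'$.

\item \textit{Property 4:} Padding a policy from length $n$ to length $N$ multiplies its cost by $n/N$, does not decrease the directed information from any initial state, and decreases $I_\epsilon$ by at most $2/\epsilon$.

The second claim is $I(T;Y^N|s_0)\ge I(T;Y^n|s_0)$. For the third, apply Property 1 to the appended outputs given $(T,Y^n)$. This gives $\Pr\{\imath_N-\imath_n<-a\}\le2^{-a}$, so $\E(\imath_n-\imath_N)^+\le2$, and Property 3 applies.
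\end{itemize}

\end{document}
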